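\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Cc{\mathcal{C}} \def\Ec{\mathcal{E}} \def\Fc{\mathcal{F}}
\def\Nc{\mathcal{N}} \def\Oc{\mathcal{O}} \def\Tc{\mathcal{T}}
\def\Uc{\mathcal{U}} \def\Vc{\mathcal{V}}
\def\0{\varnothing}
\def\sm{\setminus}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Critical renormalization beyond quasiconformal surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

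\begin{abstract}
An invariant continuum of a complex polynomial may touch the rest of its preimage at critical points.
Blokh, Ha\"issinsky, Oversteegen and Timorin proved that it still carries the dynamics of a polynomial of lower degree if these points are eventually mapped to repelling cycles.
We obtain a topological conjugacy under conditions that allow these points to have infinite orbits, to be recurrent, or to land on parabolic cycles.
For finitely renormalizable polynomials with connected Julia set and no neutral cycles, no condition on them is needed.
In general the conjugacy is not quasi-symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Renormalization identifies a part of a dynamical system with a simpler system of the same kind.
For complex polynomials the basic tool is the straightening theorem of Douady and Hubbard \cite{DH85}, which deals with invariant continua that are components of their own preimages.
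Blokh, Ha\"issinsky, Oversteegen and Timorin \cite{BHOT} allowed the continuum to touch the rest of its preimage at critical points, provided that these points are eventually mapped to repelling cycles.
Their quasiconformal surgery depends on the self-similarity of the dynamics near such cycles.
Here we treat much more general critical orbits.
A quasiconformal surgery need not exist then, and we replace it with a limiting process.

We first fix the terminology and state the result.
We then give two applications, show that quasi-symmetry is lost, and say what remains open.

Let $P$ be a polynomial with filled Julia set $K_P$ and Julia set $J_P$, and let $Y$ be a full invariant continuum.
Following \cite{BHOT}, we call $P:Y\to Y$ a \emph{degree $k$ branched covering} if it extends to an orientation-preserving branched covering $\tilde P$ of degree $k$ between neighborhoods of $Y$, with $\tilde P^{-1}(Y)=Y$.
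The \emph{irregular points} are the points of $Y\cap\ol{P^{-1}(Y)\sm Y}$; they are critical points of $P$.
An irregular point $c$ \emph{splits} if there are finitely many disjoint arcs in the basin of infinity, joining $c$ to infinity, such that all points of $P^{-1}(Y)\sm Y$ near $c$ lie in complementary sectors that miss $Y$.

A point is \emph{prerepelling} if it is eventually mapped to a repelling cycle.
A point $x$ \emph{reaches} $y$ if $y$ is in the closure of $\{P^n(x)\mid n\ge0\}$.
A recurrent critical point in $J_P$ is \emph{tame} if it is non-renormalizable with respect to some puzzle, and \emph{wild} otherwise (see Definition \ref{d:tame}).
For wild points one should think of infinitely renormalizable maps, and of critical points attached to Cremer points or Siegel disks.

\begin{Mthm}
Let $P$ be a polynomial, $Y$ a full invariant continuum, and $k>1$. Suppose that:
\begin{enumerate}
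\item $P:Y\to Y$ is a degree $k$ branched covering;
\item every irregular point that is not prerepelling splits and is not reached by a wild critical point;
\item $Y$ contains the immediate basin of each attracting or parabolic point that it contains.
\end{enumerate}
Then $P|_Y$ is topologically conjugate to $Q|_{K_Q}$ for some polynomial $Q$ of degree $k$ with connected filled Julia set.
\end{Mthm}

The Main Theorem of \cite{BHOT} is the case where all irregular points are prerepelling.
We use that theorem as the last step of the proof.
What is new is the removal of all other irregular points.

\subsection{Finitely renormalizable polynomials}
We use the term \emph{finitely renormalizable} in the sense of Kozlovski and van Strien \cite{KvS}.

\begin{cor}\label{c:fin}
Let $P$ be finitely renormalizable, with connected Julia set and no neutral cycles.
Then the Main Theorem holds without assumption $(2)$.
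\end{cor}

In this corollary the irregular points may be persistently recurrent and of any multiplicity.

\subsection{Non-recurrent irregular points}
The Main Theorem puts no restriction on the part of the dynamics that does not accumulate at irregular points.
In the next corollary, $Y$ may contain Cremer points, Siegel disks and infinitely renormalizable pieces, and the orbits of the irregular points may accumulate on them.

\begin{cor}\label{c:nonrec}
Assume $(1)$ and $(3)$.
Suppose that the irregular points split and that none of them is in the limit set of a recurrent critical point.
Then the conclusion of the Main Theorem holds.
Splitting is automatic if $J_P$ is connected and locally connected.
\end{cor}

\subsection{Loss of quasi-symmetry}
The conjugacy of \cite{BHOT} is quasi-sym\-met\-ric.
This part of the conclusion does not extend.

\begin{prop}\label{p:ex}
Let $P(z)=z(1+z)^2$, and let $Y$ be the closure of the immediate basin of $0$.
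Then the Main Theorem applies with $k=2$, but $P|_Y$ is not quasi-symmetrically conjugate to any polynomial on its filled Julia set.
\end{prop}

\subsection{The remaining case}
One would like to delete assumption (2) for all polynomials.
We neither prove nor disprove that this is possible.
If a wild critical point reaches an irregular point, we have no control of the pullbacks of small neighborhoods of the latter.
Also, when $J_P$ is not locally connected, we do not know whether irregular points always split.

\section{Preliminaries}

From now on $d>1$ is the degree of $P$.
The following result is used as it stands.

\begin{thm}[{\cite[Main Theorem]{BHOT}}]\label{t:bhot}
Under assumptions $(1)$ and $(3)$, the conclusion of the Main Theorem holds if all irregular points are prerepelling.
\end{thm}

\subsection{Pullbacks}
A \emph{pullback of time $n$} of an open set $B$ is a component of $P^{-n}(B)$.
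Its \emph{degree} is the degree of $P^n$ on it.
Pullbacks of simply connected domains are simply connected.
If $B_0\subset B$, then each pullback of $B_0$ lies in a pullback of $B$ of the same time, which we call its \emph{envelope}.
A family of sets is \emph{null} if, for each $\eps>0$, only finitely many members have diameter greater than $\eps$.
The pullbacks of $B$ \emph{shrink} if their diameters tend to $0$ uniformly as the time grows.

\begin{lem}\label{l:dist}
Let $B$ be a simply connected domain, $B_0\subset B$ a domain of hyperbolic diameter at most $\Delta$, and $E\subset B_0$ a hyperbolic disk of radius at least $1/\Delta$.
Let $h$ be a proper holomorphic map of degree at most $M$ from a simply connected plane domain onto $B$.
Then every component $G$ of $h^{-1}(B_0)$ contains a round disk of radius $\diam(G)/C$ that is mapped into $E$, where $C=C(M,\Delta)$.
\end{lem}

\begin{proof}
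The hyperbolic diameter of $G$ in the domain of $h$ is bounded in terms of $M$ and $\Delta$, see \cite{ST}.
By the Schwarz lemma, $G\cap h^{-1}(E)$ contains a hyperbolic disk of radius $1/\Delta$.
Apply the Koebe theorem.
\end{proof}

\begin{lem}\label{l:pack}
Let $B_0\Subset B$ be bounded domains, with $B$ simply connected and $B_0\cap J_P\ne\0$.
Let $\Fc$ be a family of pullbacks of $B_0$ whose envelopes have bounded degree.
\begin{enumerate}
\item[(a)] We have $\sum_{G\in\Fc}\diam(G)^2<\infty$.
\item[(b)] Suppose that a point $a$ lies in none of the envelopes, and let $\eps>0$.
Then there is a Lipschitz function $\la:\C\to[0,1]$, non-increasing in $|z-a|$, equal to $1$ near $a$ and to $0$ for $|z-a|\ge\eps$, such that
$$\int|\nabla\la|^2+\sum_{G\in\Fc}(\osc_G\la)^2<\eps.$$
One function can serve finitely many such families.
\end{enumerate}
\end{lem}

\begin{proof}
Take a small disk $E\subset B_0$ in the basin of infinity whose forward images are pairwise disjoint.
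The disks given by Lemma \ref{l:dist} are then disjoint and lie in a bounded set. This gives (a).

For (b), apply Lemma \ref{l:dist} in the coordinate $\log(z-a)$ on each envelope.
We get disjoint disks in the cylinder $\C/2\pi i\mathbb Z$, of radii $r_G\le\pi$, and $G$ has diameter at most $Cr_G$ there.
Let $\la$ be linear in $\log|z-a|$ on an interval of length $s>1$ and constant on both sides of it.
Comparing areas in the cylinder shows that the left-hand side is $O(1/s)$.
\end{proof}

\subsection{Puzzles}
Let $f$ be $P$ or, more generally, a branched covering of $\C$ of finite degree.
A \emph{skeleton} for $f$ is a closed connected set $\Ga$ that contains a neighborhood of infinity and satisfies $f(\Ga)\subset\Ga$.
The \emph{pieces of depth $m$} are the components of $\C\sm f^{-m}(\Ga)$.
They are bounded and simply connected.
If the orbit of $x$ avoids $\Ga$, we write $\Pi_m(x)$ for the piece of depth $m$ containing $x$, and call $X(x)=\bigcap_m\ol{\Pi_m(x)}$ the \emph{fiber} of $x$.
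The fiber is \emph{proper} if it lies in every $\Pi_m(x)$, and \emph{recurrent} if the orbit of $f(x)$ enters every $\Pi_m(x)$.
Proper fibers are equal or disjoint, and they are mapped onto proper fibers.

\begin{dfn}\label{d:tame}
A \emph{puzzle} for $P$ is a skeleton $\Ga$ such that $\Ga\cap J_P$ is finite, and every critical point whose orbit meets this finite set is prerepelling.
A recurrent critical point in $J_P$ is \emph{tame} if, for some puzzle, its fiber is proper and not periodic.
Otherwise it is \emph{wild}.
\end{dfn}

The usual Yoccoz puzzles, made of equipotentials and of external and internal rays landing on repelling cycles, are examples.
A finite union of puzzles is a puzzle.

\subsection{Nice pairs}
Consider finitely many bounded simply connected domains $D(c)\Subset D''(c)$, with the $D''(c)$ pairwise disjoint.
Write $D$ and $D''$ for their unions.
We call $(D,D'')$ a \emph{nice pair} if $f^n(\partial D)\cap D''=\0$ for all $n\ge1$.
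Then each pullback of $D''$ of positive time lies in $D$ or misses $\ol D$.

The \emph{holes} of the pair are the components of $\bigcup_{n\ge1}f^{-n}(D)$.
A hole $H$ is a pullback of $D$, and its time $t$ is the first positive time at which its points enter $D$.
Its envelope $H''$ satisfies $f^s(H'')\cap D=\0$ for $0<s<t$.
In particular, $H''$ meets no hole of smaller time.

\begin{lem}\label{l:nice}
Let $\Tc$ be a finite set of points with proper non-periodic fibers for a skeleton of $f$.
Let $O_m$ be the union of their pieces of depth $m$.
Suppose that each point of $\Tc$ visits each $O_m$ infinitely often.
Then every $O_m$ contains a nice pair made of pieces $D(c)\Subset D''(c)$, one pair of pieces around each of these fibers.
\end{lem}

\begin{proof}
We may assume that distinct fibers lie in distinct pieces of depth $m$.
Choose $t\ge1$ with $O=O_{m+t}\Subset O_m$.
Let $\tau_j(c)$ be the $j$-th positive time at which $c$ visits $O$, and put $D_j(c)=\Pi_{m+t+\tau_j(c)}(c)$.
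Then $D_j(c)\Subset\Pi_{m+\tau_j(c)}(c)\subset D_{j-t}(c)$.
For points of $D_j(c)$, the first $j$ positive times of visits to $O$ are the same as for $c$.
Points of $\partial D_j(c)$ visit $O$ at most $j-1$ times at positive times.

Let $h(c)$ be the number of fibers of points of $\Tc$ in the forward orbit of $X(c)$, including $X(c)$.
For large $j$ put
$$j(c)=j-t\,h(c),\qquad D(c)=D_{j(c)}(c),\qquad D''(c)=D_{j(c)-t}(c).$$
Suppose that $z\in\partial D(c)$ and $f^n(z)\in D''(c')$ with $n\ge1$.
Let $s\ge1$ be the number of visits of $z$ to $O$ at times $1,\dots,n$.
Then $s+j(c')-t\le j(c)-1$, that is, $s<t(1+h(c')-h(c))$.
Hence $h(c')\ge h(c)$, and $s$ is bounded independently of $j$.
So is $n$, which equals $\tau_s(c)$ for large $j$.
If this happens for arbitrarily large $j$, then $f^n(X(c))=X(c')$ for some $n\ge1$ and some $c,c'$ with $h(c')\ge h(c)$.
This is impossible, since $X(c)$ is not periodic.
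\end{proof}

\begin{lem}\label{l:moore}
Let $(D,D'')$ be a nice pair for $P$.
Suppose that each $D(c)$ meets $J_P$ and that the envelopes of the holes have bounded degree.
Then every point of $D(c)$ lies in a Jordan domain $V(c)\Subset D(c)$ whose boundary meets no hole.
Thus $(V,D)$ is a nice pair, where $V=\bigcup V(c)$.
\end{lem}

\begin{proof}
For a hole $H$ of time $t$, take the component of $P^{-t}(\ol D)$ containing $H$ and fill in its bounded complementary components.
The resulting continuum lies in $H''$.
Any two of these continua are nested or disjoint, and they form a null family by Lemma \ref{l:pack}(a).
Collapse the maximal ones to points.
By Moore's theorem \cite{Moo} the quotient is a plane.
Take a small circle there that surrounds the image of the given point and avoids the countably many special points.
Its preimage is the required Jordan curve.
\end{proof}

The deepest result that we use is due to Kozlovski and van Strien \cite{KvS}.
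We need the following special case of its extension by Drach and Schleicher.

\begin{thm}[{\cite[Theorem C]{DS}}]\label{t:box}
Let $\Vc$ be a finite union of Jordan domains with disjoint closures.
Let $\Uc$ be a union of Jordan domains with disjoint closures, each compactly contained in $\Vc$.
Let $F:\Uc\to\Vc$ be holomorphic, with finitely many critical points, and map each component of $\Uc$ properly onto a component of $\Vc$.
If the orbit of $z$ stays in $\Uc$, then one of the following holds:
\begin{enumerate}
\item[(T)] the components of $F^{-n}(\Vc)$ containing $z$ shrink to $z$;
\item[(R)] $z$ is eventually mapped to the connected filled Julia set of a polynomial-like restriction, of degree at least two, of an iterate of $F$;
\item[(CB)] the orbit of $z$ converges to $\partial\Uc$.
\end{enumerate}
\end{thm}

\section{Avoiding sets}

\subsection{Critical wedges}
Suppose that $K_P$ is connected and that two external rays $R^-$, $R^+$ with the same image land at a point $c_0$.
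A component $W$ of $\C\sm(R^-\cup\{c_0\}\cup R^+)$ is a \emph{critical wedge} with \emph{root} $c_0$.
The angles of the rays in $W$ form an arc of length $\ell/d$, where the integer $\ell$ is the \emph{width} of $W$.
The \emph{avoiding set} of $W$ is
$$A=\{z\in K_P\mid P^n(z)\notin W\text{ for all }n\ge0\}.$$
The Main Theorem follows by induction from the next result.

\begin{thm}\label{t:wedge}
Let $K_P$ be connected, and let $W$ be a critical wedge of width $\ell\le d-2$ with root $c_0\in A$.
Suppose that $c_0$ is not prerepelling and is not reached by a wild critical point.
Then there are a polynomial $Q$ of degree $d-\ell$ and an orientation-preserving homeomorphism $\Phi$ of $\C$ such that:
\begin{enumerate}
\item[(a)] $\Phi(A)=K_Q$, and $\Phi\circ P=Q\circ\Phi$ on $A$ and near every point of $A\sm\{c_0\}$;
\item[(b)] each critical point of $Q$ in $K_Q$ is $\Phi(c)$ for a critical point $c$ of $P$, and it is tame if $c$ is.
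\end{enumerate}
\end{thm}

\subsection{Analogs and related methods}
For prerepelling roots, wedges are removed in \cite{BHOT} by extending a surgery of Branner and Douady \cite{BD}.
Our topological model is a version of their carrot modification.
When $Y$ is the closure of an attracting or parabolic basin, Roesch and Yin \cite{RY} proved that $\partial Y$ is a Jordan curve, with no assumption on the critical orbits.
Non-quasiconformal changes at parabolic points were made by Ha\"issinsky \cite{Ha} using David maps, and by Petersen and Roesch \cite{PR} using puzzles.

The idea of controlling a map that is conformal only outside the pullbacks of a small set goes back to Kahn \cite{Ka}.
Versions of it appear in \cite{HT,CT,GZ,SW}.
The estimates in Proposition \ref{p:compact} follow Schramm's transboundary extremal length \cite{Sch}.
Nice pairs, and the clustering argument in Lemma \ref{l:pair}, come from Rivera-Letelier \cite{RL}; see also \cite[Appendix A]{PRL}.
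Proposition \ref{p:mane} adapts the proof of Ma\~n\'e's theorem \cite{Ma} given in \cite{ST}.

\subsection{Plan of the paper}
Section \ref{s:shrink} shows that the pullbacks of small neighborhoods of $c_0$ shrink.
Section \ref{s:loops} shows that they can be surrounded by large families of loops that avoid them.
This gives compactness for maps whose dilatation on the pullbacks is arbitrary.
In Section \ref{s:surgery} we build a topological model of $Q$, straighten it approximately, and pass to the limit.
Section \ref{s:proof} contains the proofs of the results stated in the Introduction.

\section{Shrinking of pullbacks}\label{s:shrink}

In this section $\Ga$ is a skeleton for $P$, and $K_P$ need not be connected.

\begin{prop}\label{p:tame}
Suppose that the fiber of $x\in J_P$ is proper, recurrent and not periodic.
Then the pullbacks of some neighborhood of $X(x)$ shrink.
In particular, $X(x)=\{x\}$.
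\end{prop}

\begin{proof}
Let $\Tc$ consist of $x$ and of all critical points whose orbits enter every $\Pi_m(x)$.
By recurrence, these orbits do so at arbitrarily late times.
For $c\in\Tc$, each $\Pi_m(x)$ contains an image of $X(c)$.
So $X(c)$ avoids all preimages of $\Ga$ and is proper.
It is not periodic, since otherwise $X(x)$ would be one of its finitely many images.
For large $m$, no other critical orbit enters the pieces of depth $m$ around $\Tc$.

Take a nice pair $(D,D'')$ in these pieces by Lemma \ref{l:nice}.
For the envelope of a hole, only the first iterate can have a critical point, so the degree is at most $d$.
Lemma \ref{l:moore} gives a nice pair $(V,D)$ with Jordan domains $V(c)\ni c$.
Since $X(c)$ lies in a hole of $(D,D'')$, it lies in $V(c)$.
No critical orbit meets $\partial V$: the points of $\Tc$ return to $D$ infinitely often, and the other critical points never enter $D$.
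So the holes of $(V,D)$ are Jordan domains with disjoint closures.
They form a null family, and the first return map $F:\Uc\to V$ satisfies the assumptions of Theorem \ref{t:box}.

Case (R) does not occur, since it would make the fiber of a critical point of $\Tc$ periodic.
In case (CB), the orbit of $z$ eventually avoids the critical components of $F^{-2}(V)$.
The envelope of a component of $F^{-n}(V)$ lies in a component of $F^{-n+1}(V)$.
Hence the envelopes of the components containing $z$ have bounded degree, and (T) holds by Lemma \ref{l:pack}(a).
Thus every infinite nested sequence of pullbacks of $V$ shrinks to a point.

The pullbacks of $V$ are nested or disjoint.
The maximal ones form a null family, and so do the maximal ones strictly inside any given pullback.
If infinitely many had diameter greater than $\eps$, K\"onig's lemma would give an infinite nested sequence of such pullbacks.
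So the pullbacks of $V$ shrink.
Finally, $X(x)$ lies in pullbacks of $V$ of arbitrarily large time.
\end{proof}

\begin{prop}\label{p:mane}
Let $x\in J_P$ be a non-periodic point whose orbit avoids $\Ga$.
Suppose that every recurrent critical point reaching $x$ has a proper non-periodic fiber.
Let $\Tc$ be the set of critical points that reach one of these recurrent points.
\begin{enumerate}
\item[(a)] The fibers of the points of $\Tc$ are singletons, and the pullbacks of some neighborhood of $\Tc\cup\{x\}$ shrink.
\item[(b)] Let $x\notin\Tc$, and let $D$ be a union of sufficiently deep pieces around the points of $\Tc$.
Then $x$ lies in a disk $B$ with the following property.
If $G$ is a pullback of $B$ of time $n$ and $G,\dots,P^n(G)$ miss $D$, then $G$ has degree at most $2^{d-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
For the points of $\Tc$, assertion (a) follows from Proposition \ref{p:tame}.
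Indeed, each of them lies in pullbacks, of arbitrarily large time, of the pieces around a recurrent one.
So let $x\notin\Tc$, and take $D$ with $x\notin D$ and with shrinking pullbacks.

Let $B^*$ be a small round disk centered at $x$, disjoint from $D$ and from the forward orbit of $\partial D$.
Each pullback of $B^*$ lies in $D$ or misses it.
Call a pullback of time $n$ of a subset of $B^*$ \emph{free} if it misses $D$ together with its first $n$ images.
For small $B^*$, the critical points in free pullbacks reach $x$ and are not in $\Tc$, so they are not recurrent.
Let $\eta>0$ be less than the distance from each of them to its forward orbit.
Put $M=2^{d-1}$.
For $z\in B^*$, let $B_z$ be the disk about $z$ of radius $\dist(z,\partial B^*)/4$.
The doubled disk $2B_z$ is covered by $q$ disks $B_w$, where $q$ is an absolute constant.

If $B^*$ is small enough, then every pullback of $B_z$ whose envelope over $2B_z$ has degree at most $M$ has diameter less than $\eta/(qM)$.
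Otherwise Lemma \ref{l:dist} gives a fixed disk on which a sequence of iterates converges to $x$.
By Sullivan's theorem and the classification of Fatou components, $x$ would then be periodic.

We claim that every free pullback $G$ of a disk $2B_z$ has degree at most $M$.
Use induction on its time $n$.
For $0<s\le n$, the set $P^s(G)$ has degree at most $M$.
It is therefore covered by at most $qM$ free pullbacks of disks $B_w$ of time less than $n$, and so has diameter less than $\eta$.
Hence no critical point lies in two of the sets $G,\dots,P^{n-1}(G)$.
This proves the claim, and (b) follows with $B=B_x$.

The free pullbacks of $B$ form a null family by Lemma \ref{l:pack}(a).
If $G$ is not free, let $P^s(G)$ be its last image in $D$ before $B$ is reached.
For large $s$, the set $G$ is small because the pullbacks of $D$ shrink.
For bounded $s$ and large time, it is small because $P^{s+1}(G)$ is free.
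This proves (a).
\end{proof}

\section{Loops}\label{s:loops}

Let $c_0\in J_P$ be a critical point that is not prerepelling and is not reached by a wild critical point.
Let $\Ga$ be a union of puzzles, one for each tame point (or the exterior of a large disk, if there are none).
By Proposition \ref{p:tame}, every tame point is its own fiber.
The orbit of $c_0$ avoids $\Ga$, so Proposition \ref{p:mane} applies to $x=c_0$.

Put $\Cc=\Tc\cup\{c_0\}$.
Every point of $\Cc$ reaches $c_0$.
The orbits of critical points outside $\Tc$ stay away from $\Tc$.
If $c_0$ is recurrent, then $\Cc=\Tc$ is the set of all critical points reaching $c_0$.
If it is not, then $c_0\notin\Tc$, and the orbit of $P(c_0)$ stays away from $\Cc$.
Put $M=d\,2^{d-1}$.

\subsection{A pair with small holes}

\begin{lem}\label{l:pair}
Every neighborhood of $\Cc$ contains simply connected domains $D(c)\Subset D'(c)\Subset D''(c)$ around the points $c\in\Cc$ such that:
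\begin{enumerate}
\item[(a)] $(D,D'')$ is a nice pair;
\item[(b)] a pullback $G$ of $D$ or $D''$ of time $n$ has degree at most $M$ whenever $P^s(G)\cap\Tc=\0$ for $0<s<n$;
\item[(c)] there are Lipschitz functions $u_c:\C\to[0,1]$, equal to $1$ on $D(c)$ and to $0$ outside $D'(c)$, with
$$\sum_H(\osc_{H'}u_c)^2\le\frac1{2M}.$$
\end{enumerate}
The sum is over all holes, and $H'$ is the envelope of $H$ over $D'$.
\end{lem}

\begin{proof}
Let $O$ be a union of pieces of the same large depth around the points of $\Tc$.
We may assume that its pullbacks shrink and that the orbits of the other critical points avoid $\ol O$.
For $c\in\Tc$, take $D(c)\Subset D''(c)\subset O$ from Lemma \ref{l:nice}, and any $D'(c)$ in between.
Write $D_\Tc$ for the union of these $D(c)$.
If $c_0\in\Tc$, then (a) and (b) already hold, and the steps below that concern $c_0$ separately are omitted.

\emph{Step 1: the outer domain at $c_0\notin\Tc$.}
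Take a small disk $B\ni c_0$ as in Proposition \ref{p:mane}(b) for $D_\Tc$, with shrinking pullbacks.
Let it be disjoint from $O$ and from the forward orbits of $\partial O$ and $\partial D_\Tc$, and let the orbit of $P(c_0)$ avoid $\ol B$.
Put $O^*=O\cup B$.
The pullbacks of $O^*$ of positive time form a null family, and their closures miss $c_0$.
Hence:
\begin{itemize}
\item[$(*)$] those that meet a sufficiently small disk about $c_0$ lie in any prescribed neighborhood of $c_0$.
\end{itemize}
Choose a disk $D''(c_0)\subset B$ so small that those meeting it lie in $B$.
Then, for each $c\in\Cc$, a pullback of $O^*$ of positive time that meets $D''(c)$ lies in the component $O^*(c)$ of $O^*$.

We claim that each component of $\Oc=\bigcup_{n\ge1}P^{-n}(D'')$ lies in a pullback of $O^*$ of positive time.
It is enough to prove this for $\Oc_N=\bigcup_{1\le n\le N}P^{-n}(D'')$, by induction on $N$.
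Let $Z$ be a component of $\Oc_N$, and let $n\ge1$ be minimal such that $P^n(Z)$ meets some $D''(c)$.
Then $P^n(Z)$ is a connected subset of $D''\cup\Oc_{N-1}$.
By induction, every component of $\Oc_{N-1}$ that meets $D''(c)$ lies in $O^*(c)$, and so meets no other component of $D''$.
Thus $P^n(Z)\subset O^*(c)$, as required.

Now take a small disk about $c_0$, add all components of $\Oc$ that meet it, and fill in the bounded complementary components.
We get a simply connected domain whose boundary misses $\Oc$.
By $(*)$ and the claim, it can be made arbitrarily small.
Any such domain compactly contained in $D''(c_0)$ can serve as $D(c_0)$ in (a).

Property (b) holds over $\Tc$, because only the first iterate can be critical.
Over $c_0$, the sets $P^s(G)$ with $s>0$ contain no critical point up to and including the last one that lies in $D_\Tc$.
The remaining iterates have degree at most $2^{d-1}$ by Proposition \ref{p:mane}(b).

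\emph{Step 2: the test functions.}
Let $\Fc(c)$ be the family of pullbacks of $D'(c)$ of positive time whose envelopes over $D''(c)$ have degree at most $M$.
By (b), each $H'$ belongs to one of these families, and it is the envelope of at most $M$ holes.
So it suffices to make the sums over these families small.
We make the choices in the following order.

For $c\in\Tc$, the set $\partial D(c)\cap J_P$ is finite and misses the envelopes of the families $\Fc(c')$, $c'\in\Tc$.
Apply Lemma \ref{l:pack}(b) at each of its points and take the maximum.
This gives $\la_c$, supported in $D'(c)$ and equal to $1$ near $\partial D(c)\cap J_P$, with small sums over these families.

Next choose a disk $D'(c_0)$ so small that the sums for the $\la_c$ over $\Fc(c_0)$ are also small.
This is possible since $\sum_{G\in\Fc(c_0)}\diam(G)^2$ tends to $0$ as the disk shrinks, by Lemma \ref{l:pack}(a) and dominated convergence.
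Then take $u_{c_0}$ from Lemma \ref{l:pack}(b), for $a=c_0$ and all the families, with support in $D'(c_0)$.
Choose $D(c_0)$ inside the disk where $u_{c_0}=1$.

Finally, for $c\in\Tc$, put $u_c=\max(\la_c,\chi_c)$, where $\chi_c$ equals $1$ on $D(c)$ and vanishes outside a thin neighborhood of $\ol{D(c)}$.
The closure of $\partial D(c)\cap\{\la_c<1\}$ misses $J_P$ and every $\ol{H'}$.
The sets $H'$ meet $J_P$ and form a null family, so they stay at a positive distance from this closure.
If the neighborhood is thin enough, then $u_c=\la_c$ on each $H'$ outside $D(c)$.
On each $H'$ inside $D(c)$ we have $u_c=1$. This proves (c).
\end{proof}

\subsection{Functions that are constant on holes}
The next lemma is the key estimate.
A function can be made constant on a hole by using a pullback of a function that is already constant on the later holes.
Property (c) makes this recursion a contraction.

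\begin{lem}\label{l:flat}
For every compact set $Z\subset D(c)$ there are Lipschitz functions $w_n:\C\to[0,1]$ such that $w_n=0$ on $Z$, $w_n=1$ on $\partial D(c)$, the function $w_n$ is constant on each hole of time at most $n$, and $\sup_n\int|\nabla w_n|^2<\infty$.
\end{lem}

\begin{proof}
For a Lipschitz function $u:\C\to[0,1]$ write
$$\Ec(u)=\int|\nabla u|^2,\qquad \sigma(u)=\sum_H(\osc_{H'}u)^2.$$
The sum is finite by Lemma \ref{l:pack}(a).
We construct functions $\chi_{c,n}$ that are equal to $1$ on $D(c)$, equal to $0$ outside $D'(c)$, and constant on each hole of time at most $n$.
Put $\chi_{c,0}=u_c$ and $\Lambda_n=\max_c\Ec(\chi_{c,n})$.

Suppose that the $\chi_{c,n-1}$ are defined, and let $u$ be given.
For each hole $H$ of time $t\le n$, with $P^t(H)=D(c)$, define on $H'$
$$u_H=\sup\nolimits_{H'}u-(\osc_{H'}u)\cdot\chi_{c,n-1}\circ P^t .$$
Let $u^{[n]}(z)$ be the minimum of $u(z)$ and of all $u_H(z)$ with $z\in H'$.
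Since $u_H\ge u$ on $\partial H'$, this is a Lipschitz function.
It satisfies $0\le u^{[n]}\le u$, and it equals $u$ on $\partial D$.

It is constant on each hole $H_1$ of time $t_1\le n$.
Indeed, $u_{H_1}$ is constant on $H_1$ and does not exceed $u$ there.
If $H'$ meets $H_1$, then $t\le t_1$.
So $P^t(H_1)$ is $D(c)$ or a hole of time at most $n-1$, and $\chi_{c,n-1}$ is constant on it.
If $H_1\subset H'$, then $u_H$ is constant on $H_1$.
Otherwise that constant is $0$, so $u_H\ge u$ on $H_1\cap H'$ and $u_H$ does not affect the minimum there.

At almost every point, the gradient of $u^{[n]}$ is that of $u$ or of one of the $u_H$.
Since $P^t$ has degree at most $M$ on $H'$, we get
\begin{equation}\label{e:rec}
\Ec(u^{[n]})\le\Ec(u)+M\Lambda_{n-1}\,\sigma(u).
\end{equation}
Put $\chi_{c,n}=u_c^{[n]}$.
It equals $1$ on $D(c)$, since every $H'$ that meets $D(c)$ lies in it.
By \eqref{e:rec} and Lemma \ref{l:pair}(c), we have $\Lambda_n\le\Lambda_0+\Lambda_{n-1}/2$.
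Hence $\Lambda_n\le2\Lambda_0$ for all $n$.
Now take any $u$ that is $0$ on $Z$ and $1$ outside $D(c)$, and put $w_n=u^{[n]}$.
\end{proof}

\subsection{Compactness}
Fix a large disk.
A homeomorphism of $\C$ is \emph{normalized} if it is conformal outside this disk and has the form $z+O(1/z)$ at infinity.
Normalized maps and their inverses are uniformly bounded on bounded sets.

A non-degenerate continuum $Z$ is \emph{collapsed} by a sequence $\Phi_j$ if, along a subsequence, it is a Hausdorff limit of continua $Z_j$ with $\diam\Phi_j(Z_j)\to0$.
We will use the following standard fact.
\begin{itemize}
\item[(N)] Suppose that normalized quasiconformal maps have locally uniformly bounded dilatations on a connected open neighborhood of infinity.
Then they form a normal family there, and all limits are embeddings.
In particular, no collapsed continuum meets this neighborhood.
\end{itemize}

\begin{prop}\label{p:compact}
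Every neighborhood $\Nc$ of $\Cc$ contains an open neighborhood $V$ of $\Cc$ with the following property.
Let $\Phi_j$ be normalized quasiconformal maps.
Suppose that their dilatations are uniformly bounded almost everywhere on the set of points whose $P$-orbits avoid $V$.
Then:
\begin{enumerate}
\item[(a)] the $\Phi_j$ are equicontinuous at each point whose orbit avoids $\Nc$;
\item[(b)] every collapsed continuum is mapped into $\Nc$ by some $P^n$, $n\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the pullbacks of $\Nc$ shrink.
Take $D\Subset\Nc$ from Lemma \ref{l:pair} and $V\supset\Cc$ from Lemma \ref{l:moore}.
Let $L$ run over the components of $\Vc=\bigcup_{n\ge0}P^{-n}(V)$.
Each $L$ is a pullback of $V$, of some time $t\ge0$.
Its envelope $\tilde L$ over $D$ avoids $V$ before time $t$, so it has degree at most $M$.
Let $S_L$ be the set of points of $\tilde L$ that are not in $V$ at time $t$ and never visit $D$ afterwards.
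The sets $S_L$ miss $\Vc$.
A point of $S_L$ determines $t$, the time of its last visit to $D$, so it belongs to at most $M$ of these sets.

Let $u$ be a continuous function of class $W^{1,2}_{loc}$.
Suppose that $\osc_Lu\le\osc_\gamma u$ for every $L$ and every Jordan curve $\gamma\subset\tilde L$ surrounding $L$.
We claim that
\begin{equation}\label{e:loop}
\sum_L(\osc_Lu)^2\le C\int_{\Omega\sm\Vc}|\nabla u|^2,
\end{equation}
where $\Omega$ is a large disk, and neither $C$ nor $\Omega$ depends on $u$.

Take $w_n$ from Lemma \ref{l:flat} for $Z=\ol{V(c)}$, where $V(c)=P^t(L)$.
Almost every level set of $w_n\circ P^t$ in $\tilde L$ has finite length and separates $L$ from $\partial\tilde L$.
It therefore contains a rectifiable Jordan curve surrounding $L$.
These curves lie in the set $S_L^n$ of points of $\tilde L$ that are not in $V$ at time $t$ and avoid $D$ during the next $n$ steps.
By the coarea formula and the Cauchy--Schwarz inequality, their modulus is at least $(M\Ec(w_n))^{-1}$.
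Outside a family of curves of modulus zero we have $\osc_\gamma u\le\int_\gamma|\nabla u|$.
Hence $(\osc_Lu)^2\le C\int_{S_L^n}|\nabla u|^2$.
Let $n\to\infty$ and sum over $L$ to get \eqref{e:loop}.

We also use the following bound. If $u$ is absolutely continuous on a line or circle $\gamma$, then
\begin{equation}\label{e:trans}
\osc_\gamma u\le\int_{\gamma\sm\Vc}|\nabla u|+\sum_{L\cap\gamma\ne\0}\osc_Lu .
\end{equation}

(a) Let $u$ be the real or imaginary part of $\Phi_j$.
It satisfies the maximum and minimum principles, so \eqref{e:loop} applies.
The right-hand side is bounded independently of $j$, by a multiple of $\area\Phi_j(\Omega)$.
A point $a$ whose orbit avoids $\Nc$ lies in no $\tilde L$.
Take $\la$ from Lemma \ref{l:pack}(b) for this point and the family of all $L$.
Integrate \eqref{e:trans} over the circles $\{\la=s\}$, $0<s<1$.
On one of them the oscillation of $u$ is at most
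$$\int_{\C\sm\Vc}|\nabla\la|\,|\nabla u|+\sum_L\osc_L\la\cdot\osc_Lu\le C\sqrt\eps .$$
The same bound then holds on the disk $\{\la=1\}$, which does not depend on $j$.

(b) Suppose that $Z=\lim Z_j$ is collapsed and that no $P^n(Z)$ lies in $\Nc$.
The $\tilde L$ form a null family, so for large $j$ no $\tilde L$ contains $Z_j$.
Choose Lipschitz functions $\la_j:\C\to[0,1]$, radially non-increasing and supported in disks of radius $1$, with $\la_j=1$ on $\Phi_j(Z_j)$ and $\Ec(\la_j)\to0$.
Put $u_j=\la_j\circ\Phi_j$. Then $\int_{\C\sm\Vc}|\nabla u_j|^2\to0$.

The nonempty sets $\{u_j\le s\}$ are connected and unbounded.
The nonempty sets $\{u_j\ge s\}$ are connected and contain $Z_j$.
None of them lies inside a Jordan curve in $\tilde L$, so \eqref{e:loop} applies to $u_j$.
The lines parallel to one of the coordinate axes that meet $Z_j$ form a set of measure at least some $\delta>0$.
On each of them $u_j$ has oscillation $1$.
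Integrating \eqref{e:trans} gives
$$\delta\le C\,\|\nabla u_j\|_{L^2(\C\sm\Vc)}+\sum_L\diam(L)\cdot\osc_Lu_j .$$
The right-hand side tends to $0$ by \eqref{e:loop} and Lemma \ref{l:pack}(a), a contradiction.
\end{proof}

\section{Removing a wedge}\label{s:surgery}

We now prove Theorem \ref{t:wedge}, keeping the notation $\Ga$, $\Tc$, $\Cc$ of Section \ref{s:loops}.
Let $g$ be the Green function of $K_P$, and put $v=P(c_0)$.

\subsection{The model}
The ray $P(R^\pm)$ and all its images land outside $\ol W$, so they miss $\ol W$.
Let $\theta$ be the angle of $P(R^\pm)$.
Let $T$ consist of $v$ and of the points with potential $s\in(0,d]$ and angle within $\tau(s)$ of $\theta$.
We choose the smooth function $\tau>0$ so small that $T$ is a closed Jordan disk and
\begin{equation}\label{e:T}
P^n(T)\cap\ol W\cap\{g\le1\}=\0\quad\text{for all }n\ge0 .
\end{equation}
This is possible, since a point of positive potential stays in $\{g\le1\}$ only for finitely many steps.

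Let $N_0$ be the union of $\ol W\cap\{g\le1\}$ with the two lifts of halves of $T$ that are attached to $R^\pm$ outside $W$.
Choose an orientation-preserving homeomorphism $f:N_0\to T$ that is a piecewise smooth diffeomorphism away from $c_0$, as follows.
It agrees with $P$ on the two outer sides of $N_0$.
It maps the two lifts onto the outer thirds of $T$, multiplying the potential by $d$.
It maps $\ol W\cap\{g\le1\}$ onto the middle third.

Put $f=P$ on the rest of $\{g\le1\}$.
Then $f$ covers $\{g=d\}$ by $\{g=1\}$ with degree $d-\ell$.
Extend it to $\{g\ge1\}$ as a piecewise smooth covering with $g\circ f=(d-\ell)g+\ell$, holomorphic on $\{g>2\}$.
We get a branched covering of $\C$ of degree $d-\ell$.
It is locally quasiregular away from $c_0$, and it equals $P$ outside $N=N_0\cup\{g\ge1\}$.
Its critical points are critical points of $P$.
Note that $A\cap N=\{c_0\}$.

\begin{lem}\label{l:model}
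\begin{enumerate}
\item[(a)] The set of points with bounded $f$-orbits is $A$, and $\C\sm A$ is connected.
\item[(b)] For every open set $U\ni c_0$, the points of $N\sm U$ escape uniformly under $f$.
Thus $E(U)=\bigcup_{n\ge0}f^n(N\sm U)$ is closed and misses $A$, and the dilatations of all $f^n$ are uniformly bounded on $N\sm U$.
\item[(c)] The set $\Ga_f=\bigcup_{n\ge0}f^n(\Ga)$ is a skeleton for $f$, and $\Ga_f\cap A=\Ga\cap A$.
If $z\in A$ is its own fiber for $(P,\Ga)$, then it is its own fiber for $(f,\Ga_f)$.
\end{enumerate}
\end{lem}

\begin{proof}
An $f$-orbit that starts in $T\sm\{v\}$ follows $P$ until it enters $N$.
If it enters $N_0$, then it is mapped back into $T\sm\{v\}$.
By \eqref{e:T} it never meets $\ol W\cap\{g\le1\}$.
So its potential is multiplied by $d$ at each step until it exceeds $1$.
This gives (b), since $f(N_0\sm U)$ is a compact subset of $T\sm\{v\}$.
It also gives (a): the escaping set is the increasing union of the connected sets $f^{-n}(\{g>1\})$.

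The closed set $P^{-m}(\Ga)$ misses $c_0$, so its part in $N$ escapes uniformly.
For $m=0$ this shows that $\Ga_f$ is closed and that $\Ga_f\sm\Ga$ misses $A$.
For general $m$ it shows that $P^{-m}(\Ga)\subset f^{-m'}(\Ga_f)$ for some $m'$.
So deep $f$-pieces lie in deep $P$-pieces, and (c) follows.
\end{proof}

\subsection{Approximate straightening}

\begin{lem}\label{l:approx}
There are branched coverings $f_j$, polynomials $Q_j$, and normalized homeomorphisms $\Phi_j$, $\Phi_j'$, with $\Phi_j$ quasiconformal, such that:
\begin{enumerate}
\item[(a)] $f_j\to f$ uniformly, and the critical points of $f_j$ tend to critical points of $f$;
\item[(b)] $\Phi_j\circ f_j=Q_j\circ\Phi'_j$, and the $Q_j$ converge to a polynomial $Q$ of degree $d-\ell$;
\item[(c)] $\sup|\Phi_j-\Phi'_j|\to0$;
\item[(d)] for large $j$, the dilatations of $\Phi_j$ are uniformly bounded on any given compact subset of $\C\sm A$, and on the set of points whose $P$-orbits avoid any given neighborhood of $\Cc$.
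\end{enumerate}
\end{lem}

\begin{proof}
Each $f_j$ will equal $f$ outside a small neighborhood of $\Cc\cap A$, and these neighborhoods will shrink to $\Cc\cap A$.
The conformal structure defining $\Phi_j$ will be, at each point $z$, the pullback of the standard one under some iterate $f_j^{n(z)}$.

This already implies (d).
Indeed, if the $P$-orbit of $z$ avoids an open set $V\supset\Cc$, then its $f$-orbit follows $P$ until it enters $N\sm V$, and stays in $E(V)$ afterwards.
For large $j$ it coincides with the $f_j$-orbit, and Lemma \ref{l:model}(b) applies.
Compact subsets of $\C\sm A$ escape uniformly and are treated in the same way.

Given $\Phi_j$, we uniformize the complex structure pulled back by $\Phi_j\circ f_j$.
This gives a normalized $\Phi'_j$ and a polynomial $Q_j$ as in (b).
The $Q_j$ converge along a subsequence, because normalized maps form a compact family near infinity.
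It remains to arrange (c).

\emph{Case 1: $c_0$ is not recurrent.}
Take $f_j=f$.
Let $B_j$ be the disk of radius $1/j$ about $v$, and let $B_j'$ be the component of $f^{-1}(B_j)$ containing $c_0$.
At a point $z$, pull back the standard structure from the first time $n\ge0$ at which the $f$-orbit of $z$ visits $B'_j$.
If there is no such time, use any sufficiently large time.
This structure has bounded dilatation by Lemma \ref{l:model}(b), and it is invariant outside $B'_j$.
Let $\Phi_j$ integrate it.
Then $\Phi_j\circ(\Phi'_j)^{-1}$ is conformal outside the closure of $\Phi'_j(B'_j)$.

The orbit of $v$ avoids a neighborhood of $\Cc$.
By Proposition \ref{p:compact}(a), $\diam\Phi_j(B_j)\to0$.
Since $\Phi'_j(B'_j)$ is a component of $Q_j^{-1}(\Phi_j(B_j))$, its diameter also tends to $0$.
A normalized homeomorphism that is conformal outside a small disk is uniformly close to the identity.
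This gives (c).

\emph{Case 2: $c_0$ is recurrent.}
By Lemma \ref{l:model}(c), the points of $\Cc\cap A$ are their own fibers for $f$.
They all reach $c_0$, so Lemma \ref{l:nice} applies to them and to $f$.
Fix a nice pair $(U,U'')$ for $f$ around $\Cc\cap A$, so small that the $f$-orbits of the other critical points of $f$ avoid $U''$.
Take also nice pairs for $f$ whose inner sets $U_j\Subset U$ shrink to $\Cc\cap A$.

Each component of $U$ or $U_j$ contains escaping points, because some image of it contains $c_0$.
As the escaping set is connected, the boundary of this component contains an escaping point too.
Points near the latter escape without returning to $U$, respectively to $U_j$.
In each component of $U_j$ choose such a point $z$.
Change $f$ on a compact part of this component, keeping its image, so that it becomes quasiregular with $f(z)$ as its only possible critical value.
This defines a quasiregular map $f_j$.
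Every critical orbit of $f_j$ visits $U''$ only finitely many times.
Hence the $f_j$-pullbacks of $U''$ have degrees bounded by some $M_j$.
The pair $(U,U'')$ is still nice for $f_j$.

Fix a large $j$.
For $m\ge0$, let $\nu_m$ be the structure obtained at $z$ by pulling back the standard one under $f_j$ from the time of the $(m+1)$-st visit of $z$ to $U$.
If there is no such visit, use any sufficiently large time.
By Lemma \ref{l:model}(b), each $\nu_m$ has bounded dilatation. Moreover,
$$f_j^*\nu_m=\nu_m\ \text{ outside }U,\qquad f_j^*\nu_m=\nu_{m+1}\ \text{ on }U .$$
Let $\Psi_m$ be the normalized map integrating $\nu_m$.
Fact (N) applies to the $\Psi_m$ on the escaping set of $f_j$.

We claim that $\dist(\Psi_m(\partial U),\Psi_m(\partial U''))$ is bounded below.
Otherwise the $\Psi_m$ collapse a continuum $Z$ that contains a point $z\in\partial U$.
By (N), the point $z$ does not escape under $f_j$.
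Its orbit avoids $U$, so it is a $P$-orbit in $A\sm U$.
Take a neighborhood $\Nc$ of $\Cc$ with $\Nc\cap A\subset U$.
The argument for (d) shows that Proposition \ref{p:compact} applies to the sequence $\Psi_m$, provided that $j$ is large in terms of $\Nc$.
So some image of $z$ lies in $\Nc$, a contradiction.

It follows that the hyperbolic diameter of $\Psi_m(U(c))$ in $\Psi_m(U''(c))$ is bounded independently of $m$.
Fix a disk $E(c)\Subset U(c)$ of points that escape without returning to $U$.
By (N), $\Psi_m(E(c))$ contains a disk of definite radius.

Let $U^i$ be the set of points that visit $U$ at least $i+1$ times under $f_j$, and let $i\le m$.
A component $G$ of $U^i$ is a pullback of some $U(c)$, of time $n$ say.
All points of its envelope visit $U$ exactly $i$ times before time $n$.
So $f_j^n$ is holomorphic on the envelope as a map from $\nu_m$ to $\nu_{m-i}$, and it has degree at most $M_j$.
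By Lemma \ref{l:dist}, a definite fraction of the area of $\Psi_m(G)$ comes from points that $f_j^n$ maps to $E(c)$.
These points are not in $U^{i+1}$.
Therefore $\area\Psi_m(U^m)\le C\rho^m$, where $\rho<1$ and $C$ do not depend on $m$.

The structures $\nu_m$ and $f_j^*\nu_m$ differ only on $U^m$.
There, their relative dilatation is at most that of $\nu_1$.
So if $\Psi'_m$ is the normalized map integrating $f_j^*\nu_m$, then $\Psi'_m\circ\Psi_m^{-1}$ has bounded dilatation, supported on a bounded set whose area tends to $0$.
Hence it tends to the identity uniformly.
Choose $m$ with $\sup|\Psi'_m-\Psi_m|<1/j$, and put $\Phi_j=\Psi_m$, $\Phi'_j=\Psi'_m$.
\end{proof}

\subsection{The limit}

\begin{proof}[Proof of Theorem \ref{t:wedge}]
We first show that the maps $\Phi_j^{-1}$ are equicontinuous on compact sets.
If not, the $\Phi_j$ collapse a continuum $Z$.
By (N) and Lemma \ref{l:approx}(d), $Z\subset A$.
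By Lemma \ref{l:approx}(a)--(c), all continua $f^n(Z)=P^n(Z)$ are collapsed as well.
Let $\Nc$ be a neighborhood of $\Cc$ with shrinking pullbacks.
By Proposition \ref{p:compact}(b), $Z$ lies in pullbacks of $\Nc$ of arbitrarily large time, which is impossible.

Pass to a subsequence with $\Phi_j^{-1}\to\pi$ locally uniformly.
The map $\pi$ is proper and onto.
As a limit of homeomorphisms, it is monotone: preimages of connected sets are connected.
By Lemma \ref{l:approx},
$$\pi\circ Q=f\circ\pi,\qquad K_Q=\pi^{-1}(A),$$
and $\pi$ maps critical points of $Q$ to critical points of $f$.
We must show that each $\pi^{-1}(z)$ is a point.

This holds if the $\Phi_j$ are equicontinuous at $z$.
It also holds for $z$ if it holds for $f(z)$, since $\pi^{-1}(z)$ is connected.
By (N), it holds for $z\notin A$.
If $z\in A$ and the orbit of $z$ does not accumulate at $c_0$, then it does not accumulate on $\Cc$, and Proposition \ref{p:compact}(a) applies to some image of $z$.
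For the remaining points $z$, the continuum $\pi^{-1}(z)$ is mapped into any neighborhood of $\pi^{-1}(c_0)$ at arbitrarily late times.
So it suffices to find a neighborhood of $\pi^{-1}(c_0)$ whose $Q$-pullbacks shrink.

The set $\Ga_Q=\pi^{-1}(\Ga_f)$ is a skeleton for $Q$, and its pieces are the preimages of the $f$-pieces.
If $c\in A$ is a tame point of $P$, then $\pi^{-1}(c)$ is a proper, recurrent, non-periodic fiber for $Q$, by Lemma \ref{l:model}(c).
Note that $\pi^{-1}(c_0)$ meets $J_Q$, since $c_0\in\partial A$.
If $c_0$ is recurrent, then it is tame, and Proposition \ref{p:tame} gives the required neighborhood.

If $c_0$ is not recurrent, then we already know that $\pi^{-1}(c_0)$ is a single point $x$.
This point is not periodic, and its orbit avoids $\Ga_Q$.
A recurrent critical point of $Q$ that reaches $x$ projects to a recurrent critical point of $P$ that reaches $c_0$, and the latter is tame.
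So Proposition \ref{p:mane}(a), applied to $Q$, gives the required neighborhood.

Thus $\Phi=\pi^{-1}$ is a homeomorphism conjugating $f$ to $Q$.
It preserves orientation, as it is conformal near infinity. This proves (a).

For (b) it remains to check that $\Ga_Q$ is a puzzle.
A Fatou component of $P$ in $K_P$ lies in $A$ or misses it, so $\partial A\subset J_P$.
Hence $\Ga_Q\cap J_Q=\Phi(\Ga\cap\partial A)$ is finite.
A critical point of $Q$ whose orbit meets this set comes from a prerepelling critical point of $P$.
It is prerepelling too, because $\Phi$ is a topological conjugacy near each cycle in $A$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We use induction on $d$.
If all irregular points are prerepelling, we apply Theorem \ref{t:bhot}.
Otherwise we construct a polynomial $P^*$ of degree less than $d$, a set $K\subset K_P$ containing $Y$, and an orientation-preserving homeomorphism $\Phi$ of a neighborhood of $K$, such that:
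\begin{enumerate}
\item[(i)] $\Phi(K)=K_{P^*}$, and $\Phi$ conjugates $P$ to $P^*$ on $K$ and near each cycle in $K$;
\item[(ii)] each critical point of $P^*$ in $K_{P^*}$ is the image of a critical point of $P$, and is tame if the latter is.
\end{enumerate}

\subsection{The inductive step}
Given such data, we check that $P^*$ and $Y^*=\Phi(Y)$ satisfy the assumptions of the Main Theorem.
Assumption (1) is transported by $\Phi$.

By (i), $(P^*)^{-1}(Y^*)\subset\Phi(K\cap P^{-1}(Y))$.
So each irregular point of $Y^*$ is $\Phi(c)$ for an irregular point $c$ of $Y$.
If $c$ is prerepelling, then so is $\Phi(c)$.
Otherwise $c$ splits.
Only the germs of the arcs at $c$ matter here, because each component of $Y\sm\{c\}$ accumulates at $c$.
So $\Phi(c)$ splits too.
By (ii), it is not reached by a wild critical point. This gives (2).

An attracting or parabolic point of $Y^*$ corresponds to such a point of $Y$, with the same petals.
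The $\Phi$-preimage of a component of its immediate basin is a connected open subset of $K_P$.
It therefore lies in the corresponding immediate basin of $P$, which is in $Y$. This gives (3).

\subsection{Reduction to connected Julia sets}
Suppose that $K_P$ is disconnected, and let $K$ be its component containing $Y$.
Then $K$ is the filled Julia set of a polynomial-like restriction of $P$ of degree less than $d$.
The straightening theorem \cite{DH85} gives $P^*$ and $\Phi$ satisfying (i).

Given a puzzle $\Ga$ for $P$, add to the image of $\Ga$ under $\Phi$ the exterior of a sufficiently low equipotential of $P^*$.
This is a puzzle for $P^*$, and its pieces lie in the images of pieces of $\Ga$ of the same depth.
Together with Proposition \ref{p:tame}, this gives (ii).

\subsection{Finding a wedge}
Now let $K_P$ be connected.
The next lemma follows the counting argument that \cite{BHOT} uses for prerepelling points.

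\begin{lem}\label{l:wedge}
An irregular point $c$ that splits is the root of a critical wedge disjoint from $Y$.
\end{lem}

\begin{proof}
By Lindel\"of's theorem, the arcs in the definition of splitting can be taken to be external rays.
Their images land at $P(c)$.
After discarding some of the images, we may assume that each of the $s$ sectors between them meets $Y$.
Label these sectors $1,\dots,s$ in cyclic order.

Let $\delta$ and $\mu$ be the local degrees of $P$ and $\tilde P$ at $c$, so that $\mu<\delta$.
The lifts of the rays at $c$ bound $\delta s$ sectors, labeled cyclically.
Since $c$ splits, each of them either misses $Y$ or is \emph{occupied}, meaning that near $c$ all its points of $P^{-1}(Y)$ belong to $Y$.
Each label occurs in exactly $\mu$ occupied sectors.

The $\tilde P$-lifts of the same rays cut $Y$ near $c$ into $\mu s$ parts, whose labels repeat the word $1,\dots,s$ exactly $\mu$ times.
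Both systems of lifts land at $c$ within $\C\sm Y$.
Replace them with the hyperbolic geodesics to infinity in the same accesses, so that they do not cross.
The two systems then give the same cyclic word of labels, once equal neighboring labels are merged.
It follows that the labels of the $\mu s$ occupied sectors also read $1,\dots,s$, repeated $\mu$ times.

So the number of sectors between consecutive occupied ones is always a multiple of $s$.
It is positive at least once, since $\mu<\delta$.
Any $s$ consecutive sectors that miss $Y$ form the required wedge.
\end{proof}

Apply the lemma to an irregular point $c_0$ that is not prerepelling, and let $\ell$ be the width of the wedge $W$.
Then $Y$ lies in the avoiding set $A$.
A point off the closed ray $P(R^\pm)\cup\{P(c_0)\}$ has at most $d-\ell$ preimages outside $\ol W$, so $d-\ell\ge k\ge2$.
Theorem \ref{t:wedge} gives (i) and (ii), with $K=A$.
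This completes the proof of the Main Theorem. \qed

\subsection{Proofs of Corollaries \ref{c:fin} and \ref{c:nonrec} and of Proposition \ref{p:ex}}

\begin{lem}\label{l:lc}
Assume $(1)$ and $(3)$.
If $J_P$ is connected and locally connected, then every irregular point $c$ splits.
\end{lem}

\begin{proof}
The closure of a bounded Fatou component $U$ is a Jordan disk, and $Y\cap\ol U$ is connected.
Suppose that this intersection has more than one point.
We claim that $\ol U\subset Y$.

First, $P^n(U)\subset Y$ for some $n$.
If $Y$ meets an attracting or parabolic basin, this follows from (3).
Otherwise $Y$ contains an arc in the boundary of a periodic component in the orbit of $U$, or a boundary point of such a Siegel disk.
Being closed and invariant, $Y$ then contains that whole boundary, and $Y$ is full.
Next, if $P(U)\subset Y$, then the relative boundary of $Y\cap\ol U$ in $\ol U$ consists of irregular points.
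Finitely many points do not separate $\ol U$, so $\ol U\subset Y$.
The claim follows by induction on $n$.

In particular, irregular points lie in $J_P$.
Also, the component $\hat Y$ of $P^{-1}(Y)$ containing $Y$ either contains $\ol U$ or meets it in at most one point.
Recall from \cite{DH84} that any two points of $K_P$ are joined by a regulated arc, and that each point of $J_P$ in the interior of this arc separates them in $K_P$.
By the above, $\hat Y$ contains the regulated arc between any two of its points.

Let $O$ be a connected neighborhood of $c$ in $K_P$ that contains no other irregular point and meets no other component of $P^{-1}(Y)$.
Take $y\in O\cap Y\sm\{c\}$ and $z\in O\cap\hat Y\sm Y$.
The first point of $Y$ on the regulated arc from $z$ to $y$ is irregular.
It separates $z$ from $y$, so it lies in $O$ and equals $c$.
Finally, only finitely many external rays land at $c$ (see \cite{Ki} for non-preperiodic $c$), and they separate the components of $K_P\sm\{c\}$ from each other \cite[Theorem 6.6]{McM}.
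So $c$ splits.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:fin} and \ref{c:nonrec}]
Corollary \ref{c:nonrec} follows from the Main Theorem and Lemma \ref{l:lc}.

For $P$ as in Corollary \ref{c:fin}, Kozlovski and van Strien \cite[Theorem 1.1 and Section 2]{KvS} prove that $J_P$ is locally connected.
They do so by constructing a puzzle, made of equipotentials and finitely many periodic external and internal rays, whose pieces shrink to points around each recurrent critical point.
Thus there are no wild points, and (2) follows from Lemma \ref{l:lc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ex}]
The critical points of $P$ are $-1/3$ and $-1$.
The interval $(-1,0)$ lies in the immediate basin of the parabolic point $0$, and $P(-1)=0$.
So $P$ is geometrically finite, and $J_P$ is connected and locally connected \cite{DH84}.
The set $Y$ is a closed Jordan disk on which $P$ has degree $2$, and $-1$ is its only irregular point.
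There are no recurrent critical points, so Corollary \ref{c:nonrec} applies.

Let $\varphi:Y\to K_Q$ be a conjugacy with a polynomial $Q$, necessarily quadratic.
The interior of $K_Q$ is connected and is attracted to a fixed point on the boundary.
Hence we may take $Q(z)=z^2+1/4$, and then $\varphi(-1)=-1/2$.
The two arcs of $\partial K_Q$ at $-1/2$ form a cusp.
So there are points $a_n,b_n\to-1/2$ on different arcs with $|a_n-b_n|/|a_n+1/2|\to0$.

On the other hand, $J_P$ is tangent to the positive real direction at $0$, and $P(-1+\zeta)=-\zeta^2+\zeta^3$.
The two arcs of $\partial Y$ at $-1$ are exchanged by complex conjugation, so they are tangent to the opposite directions $i$ and $-i$.
Therefore
$$|\varphi^{-1}(a_n)-\varphi^{-1}(b_n)|\ge|\varphi^{-1}(a_n)+1|$$
for large $n$.
Thus $\varphi^{-1}$ is not quasi-symmetric, and neither is $\varphi$.
\end{proof}

\end{document}
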